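\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pt}{\partial_t}
\newcommand{\pn}{\partial_\nu}
\newcommand{\TG}{T_{\mathrm{GCC}}}
\newcommand{\Ob}{\mathcal O}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[2]{\medskip\noindent$\bullet$ \textbf{Step #1: #2.}}

\title[Geometric control with kinetic boundary conditions]{The geometric control condition for the wave equation with kinetic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the wave equation in a smooth bounded domain whose boundary, or part of it, carries a second and faster wave equation. For a generic domain, in any dimension $n\ge2$, we prove that the system is observable if and only if the geometric control condition of Bardos, Lebeau and Rauch holds, and that the minimal time is the geometric one. No convexity is required, and the whole boundary may be kinetic. Genericity cannot be dropped: we construct a disc with eight holes which satisfies the geometric control condition and is not observable in any time. There, a surface wave cancels the reflected beam that should reach the observation region. We deduce Lipschitz stability in optimal time for an inverse source problem, and controllability by a force acting in the kinetic boundary condition.
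\end{abstract}

\maketitle

\section{Introduction}

A membrane whose rim has its own mass and tension obeys two wave equations, one in the bulk and one along the rim, coupled through the normal derivative. The second equation is called a kinetic, dynamic or Ventcel boundary condition.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set with $C^\infty$ boundary $\Gamma=\Gamma^0\cup\Gamma^1$. The two parts are closed and disjoint, $\Gamma^1\ne\varnothing$, and $\Gamma^0$ may be empty. We consider
\begin{equation}\label{sys}
\begin{cases}
\pt^2y-d\Delta y+q_\Omega(x)y=f &\text{in }\Omega,\\
\pt^2y_\Gamma-\delta\Delta_\Gamma y_\Gamma+d\pn y+q_\Gamma(x)y_\Gamma=g,\quad y_\Gamma=y|_{\Gamma^1} &\text{on }\Gamma^1,\\
y=0&\text{on }\Gamma^0,
\end{cases}
\end{equation}
with real bounded potentials and constants $d,\delta>0$.

Under the Dirichlet condition, observability is characterized by the geometric control condition (GCC): every ray must reach the observation region \cite{BLR,BG}. Our aim is to decide whether this remains true for \eqref{sys} when $\delta>d$. For $\delta<d$ it is known to be false \cite{BDEM}.

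Earlier observability results for \eqref{sys} concern special geometries. Gal and Tebou \cite{GT} introduced Carleman estimates for this system. Baudouin, Dard\'e, Ervedoza and Mercado \cite{BDEM} treated an annulus by resolvent estimates. Chorfi, El Guermai, Maniar and Zouhair \cite{CEMZ} corrected the estimate of \cite{GT}. They obtained observability and inverse source stability when $\delta>d$ and $\Gamma^1$ bounds a strongly convex obstacle, and left the case $\Gamma^1=\Gamma$ open. In general domains, Buffe \cite{Bu} proved logarithmic energy decay with localized damping. Parada and Vanspranghe \cite{PV} proved polynomial decay under the GCC when $\delta=d$ and all of $\Gamma^1$ is damped. Like them, we compare \eqref{sys} with the Dirichlet problem. Interference between rays is a known difficulty for systems and interfaces \cite{BL,Ga}.

In this paper we show that the GCC is necessary, and that it is sufficient in the sharp time under a nonresonance condition (Theorem \ref{main}). This condition holds for generic domains (Theorem \ref{generic}). Without it the GCC is not sufficient (Theorem \ref{counter}).

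The mechanism is as follows. A kinetic boundary reflects like a Dirichlet one, except at the critical angle, where the trace of a plane wave moves at the surface speed. At this angle energy enters the surface, travels along a geodesic and leaks back, as for the leaky waves of acoustics \cite{BT}. If the outgoing ray carries nothing, the surface energy grows at a fixed rate. If the incoming ray carries nothing, it decays at that rate. For an unobserved wave, the GCC forces growth at the beginning of the time interval and decay at the end, and allows no transition between them. This argument fails only if critical rays keep returning at the critical angle. The counterexample is built on such returns.

Section \ref{s2} fixes the setting. Sections \ref{s3}, \ref{s4} and \ref{s5} prove the three theorems. Sections \ref{s6} and \ref{s7} treat the inverse source problem and controllability, and Section \ref{s8} lists open problems.

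\section{General setting}\label{s2}

We assume $\delta>d$ throughout. After rescaling time, $d=1$ and $\delta=c^2$ with $c>1$. We set
\[
\cos\theta=1/c,\qquad \theta\in(0,\pi/2),\qquad \eta=\sin\theta,\qquad \Box=\pt^2-\Delta .
\]

\subsection{Functional spaces}
Let $\mathcal H=L^2(\Omega)\times L^2(\Gamma^1)$, with complex scalars, and let
\[
\mathcal E=\{(y,y_\Gamma)\in H^1(\Omega)\times H^1(\Gamma^1): y|_{\Gamma^0}=0,\ y|_{\Gamma^1}=y_\Gamma\}.
\]
System \eqref{sys} reads $\pt^2y+Ay=(f,g)$. Here $A$ is self-adjoint on $\mathcal H$, with form domain $\mathcal E$ and compact resolvent. Fix $k_0$ with $A+k_0\ge1$, and put
\[
X_s=D((A+k_0)^{s/2})\times D((A+k_0)^{(s-1)/2}).
\]
Thus $X_1=\mathcal E\times\mathcal H$. Unless sources are specified, a \emph{solution} has $f=g=0$ and Cauchy data in $X_1$. We write $\|y\|_s$ for the norm of these data in $X_s$.

Fix nonnegative weights $a\in C^\infty(\overline\Omega)$ and $b\in C^\infty(\Gamma)$, either of which may vanish identically. Let $\omega=\{a>0\}$ and $\gamma=\{b>0\}$. For a bounded interval $J$, define
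\[
\Ob_J(y)=\int_J\!\int_\Omega a\,(|\pt y|^2+|y|^2)\,dx\,dt+\int_J\!\int_\Gamma b\,(|\pn y|^2+|y|^2)\,dS\,dt,
\qquad \Ob_T=\Ob_{(0,T)}.
\]
If $a=0$ and $\gamma\subset\Gamma^0$, this is the flux measurement of \cite{CEMZ}.

\subsection{Rays}
A \emph{ray} is a unit speed generalized geodesic \cite{MS}. We identify it with its lifts to generalized bicharacteristics when convenient. The usual hypothesis is:
\begin{itemize}
\item[(F)] No line has a contact of infinite order with $\Gamma$.
\end{itemize}
Under (F), the generalized flow is well defined and continuous, and transversal reflections do not accumulate in finite time; see \cite{MS} and \cite[\S24.3]{Ho}.

A ray $x(\cdot)$ is \emph{seen} at time $t$ if $x(t)\in\omega$, or if $x(t)\in\gamma$ and the ray is not a straight line on any neighborhood of $t$. The second alternative describes the nondiffractive points of \cite{BLR}. Being seen during an open time interval is an open condition on the ray, since limits of straight segments are straight. Set
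\[
\TG=\inf\{T>0:\text{ every ray is seen at some time in }(0,T)\}.
\]
The GCC is the condition $\TG<\infty$.

A reflection is \emph{critical} if it occurs on $\Gamma^1$, at the angle $\theta$ with the tangent plane. Let $\ell$ be a unit speed geodesic of $\Gamma^1$. To each $s$ attach the ray reflected at $\ell(s)$ at time $0$, with incoming and outgoing velocities $\cos\theta\,\ell'(s)\pm\eta\nu$. Call $s$ \emph{returning} if this ray has another critical reflection at a time $t\ne0$, and is not seen strictly between $0$ and $t$. The nonresonance condition is:
\begin{itemize}
\item[(N)] On every geodesic of $\Gamma^1$, the returning parameters form a Lebesgue null set.
\end{itemize}

\subsection{Results on the Dirichlet problem}
We use the following facts, under (F).

\smallskip\noindent
\textbf{(D1)} \cite{LLT}. Given $\Box w\in L^2(J\times\Omega)$, $w|_\Gamma\in H^1(J\times\Gamma)$ and compatible Cauchy data in $H^1\times L^2$, there is a unique finite energy $w$. The norms of these data bound $\sup_J\|(w,\pt w)\|_{H^1\times L^2}$ and $\|\pn w\|_{L^2(J\times\Gamma)}$. In particular, $\Ob_J(y)\le C\|y\|_1^2$ for solutions of \eqref{sys}.

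\smallskip\noindent
\textbf{(D2)} \cite{BLR}. If $|J|>\TG$, the energy of a finite energy solution of $\Box u=0$, $u|_\Gamma=0$ is at most $C\Ob_J(u)$.

\smallskip\noindent
\textbf{(D3)} (Propagation of regularity \cite{MS,BLR} and the lifting lemma of \cite{BLR}.) Let $u\in L^2(J\times\Omega)$ satisfy $\Box u=0$, $a^{1/2}\pt u\in L^2$ and $b^{1/2}\pn u\in L^2$. Suppose that an arc of a ray over a subinterval of $J$ is seen and does not meet $\mathrm{WF}(u|_\Gamma)$. Then $u$ is microlocally $H^1$ along this arc.

\smallskip\noindent
\textbf{(D4)} (Factorization of $\Box$ in the normal variable; see \cite[\S\S20.1, 24.2]{Ho}.) Let $u\in L^2(J\times\Omega)$ satisfy $\Box u=0$ and $u|_\Gamma\in L^2_\loc$. Let $\rho=(t,x,\tau,\xi)\in T^*(J\times\Gamma)$, with $|\xi|<|\tau|$. Let $L$ be a first order operator with principal symbol $i\tau(1-|\xi|^2/\tau^2)^{1/2}$ near $\rho$. If $u$ is microlocally $H^1$ on the open segment leaving $\rho$, then $\pn u+Lu|_\Gamma$ is microlocally $L^2$ at $\rho$. For the segment arriving at $\rho$, the same holds for $\pn u-Lu|_\Gamma$. Where $|\xi|>|\tau|$, $\pn u$ is microlocally a first order operator applied to $u|_\Gamma$.

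\smallskip\noindent
\textbf{(D5)} (The construction proving necessity in \cite{BG}; see also \cite{BDL}.) For every ray there are solutions of $\Box u_k=0$, $u_k|_\Gamma=0$ with the following properties. They tend weakly to $0$ in the energy space, and $\|\pt u_k(0)\|_{L^2}=1$. The microlocal defect measure of $\pn u_k$ is carried by the ray. Finally, $\Ob_J(u_k)\to0$ whenever the ray is not seen on a neighborhood of $\overline J$.

\section{Observability estimate}\label{s3}

\begin{theorem}\label{main}
Assume \textup{(F)}, and consider the inequality
\begin{equation}\label{obs}
\|y\|_1^2\le C\,\Ob_T(y)\qquad\text{for all solutions $y$ of \eqref{sys}}.
\end{equation}
\begin{itemize}
\item[(i)] If $T<\TG$, then \eqref{obs} fails.
\item[(ii)] If $T>\TG$ and \textup{(N)} holds, then \eqref{obs} holds.
\end{itemize}
\end{theorem}

\begin{remark}
If $\Gamma^1$ bounds a convex obstacle and $\gamma=\Gamma^0$, then (N) is automatic, because a ray leaving the obstacle is seen before it comes back. For the shell $1<|x|<R$ with $a=0$, we get the optimal time $2\sqrt{R^2-1}$. The time in \cite[Section 5]{CEMZ} is larger by the factor $2/\eta$, which is unbounded as $\delta\downarrow d$.
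\end{remark}

\subsection{Proof of Theorem \ref{main}}
Call a sequence of solutions $y_k$ \emph{weakly null} if it is bounded in $X_1$ and tends to $0$ in $X_0$. We write $v_k=y_k|_{\Gamma^1}$ and $N_k=\pn y_k|_{\Gamma^1}$, and pass to subsequences freely. Pseudodifferential operators used as cutoffs have compactly supported kernels.

\step{1}{Transport along the surface}
Let $y_k$ be weakly null, and let $P=\pt^2-c^2\Delta_\Gamma$. On $\R\times\Gamma^1$ we have $v_k\rightharpoonup0$ in $H^1_\loc$, $N_k\rightharpoonup0$ in $L^2_\loc$, and
\begin{equation}\label{surf}
Pv_k=-N_k+o(1)\quad\text{in }L^2_\loc .
\end{equation}
Introduce the microlocal defect measures \cite{Ge} on $S^*(\R\times\Gamma^1)$:
\[
\langle\Phi\pt v_k,\pt v_k\rangle\to\int\phi\,d\mu,\qquad
\langle\Phi N_k,\pt v_k\rangle\to\int\phi\,dm ,
\]
where $\Phi$ has order $0$ and principal symbol $\phi$. Since $Pv_k$ is bounded in $L^2_\loc$, the $H^1$ defect measure of $v_k$ is carried by
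\[
\Sigma=\{\tau^2=c^2|\xi|^2\}.
\]
As $\tau\neq0$ on $\Sigma$, that measure is equivalent to $\mu$. By the Cauchy--Schwarz inequality, $m\ll\mu$. Write $\operatorname{Re}m=r\mu$.

The points of $\Sigma$ correspond to critical reflections. The bicharacteristic flow of $P$ identifies $\Sigma$ with $\R_t\times Y$, where $Y$ is compact. Each line $\R\times\{z\}$ projects to a geodesic of $\Gamma^1$ traversed at speed $c$.

Take $\Phi$ self-adjoint, and let $B=\Phi D_t$. Mollification justifies the identity
\[
\langle i[P,B]v_k,v_k\rangle=i\langle Bv_k,Pv_k\rangle-i\langle Pv_k,B^*v_k\rangle .
\]
In the coordinates $(t,z)$, the principal symbol of $i[P,B]$ on $\Sigma$ is $-2\tau^2\pt\phi$. By \eqref{surf}, the right side tends to $-2\operatorname{Re}\int\phi\,dm$. Hence
\begin{equation}\label{transport}
\pt\mu=-r\mu .
\end{equation}

Let $J$ be a bounded open interval, and let $\pi$ be the projection onto $Y$ of $(1+|r|)\mu|_{J\times Y}$. Fix $\chi_0\in C_c^\infty(J)$ with integral $1$. Every $\chi\in C_c^\infty(J)$ can be written $\chi=(\int\chi)\chi_0+\chi_1'$, with $\chi_1\in C_c^\infty(J)$ and $\|\chi_1\|_\infty\le C\|\chi\|_{L^1}$. So \eqref{transport} gives
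\[
\Big|\int\chi(t)\psi(z)\,d\mu\Big|\le C\|\chi\|_{L^1}\int|\psi|\,d\pi .
\]
Thus $\mu\le C\,dt\otimes\pi$ on $J\times Y$. Testing \eqref{transport} with a countable dense family of functions of $t$, we obtain
\begin{equation}\label{density}
\mu=e(t,z)\,dt\,d\pi(z),\qquad \pt e=-re\ \text{ in $\mathcal D'(J)$ for $\pi$-almost every }z .
\end{equation}

\step{2}{Rays that are seen}
Assume in addition that $\Ob_T(y_k)\to0$. Let $\rho\in\Sigma$ lie over a time $t_0\in(0,T)$. Suppose that the ray through $\rho$ is seen at a time $t_1\in(t_0,T)$ and has no critical reflection in $(t_0,t_1]$. We claim that
\begin{equation}\label{out}
m=-\eta\mu\quad\text{near }\rho .
\end{equation}

Choose $\varepsilon>0$ small, so that $J=(t_0-\varepsilon,t_1+2\varepsilon)\Subset(0,T)$. By continuity of the flow, there are a neighborhood $W$ of $\rho$ and a closed neighborhood $V$ of $\Sigma$ with the following property. Every ray leaving $W$ stays in $\Omega$ until time $t_0+\varepsilon$, and its arc over $[t_0+\varepsilon,t_1+\varepsilon]$ is seen and avoids $V$.

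Take $\chi\in C_c^\infty(0,T)$ equal to $1$ on $J$. Take $Q$ of order $0$ with $\mathrm{WF}(Q)\subset V$ and principal symbol $1$ on $\Sigma$ over $\operatorname{supp}\chi$. Let $\mathcal X$ be the space of pairs $(u,h)\in L^2(J\times\Omega)\times L^2(\R\times\Gamma^1)$ such that, over $J$,
\[
\Box u=0,\quad u|_{\Gamma^1}=Qh,\quad u|_{\Gamma^0}=0,\quad a^{1/2}\pt u\in L^2,\quad b^{1/2}\pn u\in L^2 .
\]
The boundary is noncharacteristic, so the traces depend continuously on $u$ as distributions. Hence $\mathcal X$ is a Banach space for the sum of the four $L^2$ norms.

Let $B_0$ have order $0$, be supported over $J$, be elliptic at $\rho$, and satisfy $\mathrm{WF}(B_0)\subset W$. By (D3) and (D4), $B_0(\pn u+LQh)\in L^2$ for every $(u,h)\in\mathcal X$. The closed graph theorem gives
\begin{equation}\label{cg}
\|B_0(\pn u+LQh)\|_{L^2}\le C\|(u,h)\|_{\mathcal X}.
\end{equation}

Now $\chi(1-Q)v_k\to0$ in $H^1$, since the symbol of $\chi(1-Q)$ vanishes on $\Sigma$. Let $w_k$ have zero Cauchy data at $t=0$ and solve
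\begin{equation}\label{corr}
\Box w_k=-q_\Omega y_k,\qquad w_k|_{\Gamma^1}=\chi(1-Q)v_k,\qquad w_k|_{\Gamma^0}=0 .
\end{equation}
By (D1), $w_k\to0$ in energy and $\pn w_k\to0$ in $L^2$. Let $h_k$ be $v_k$ cut off in time outside the support of the kernel of $Q$. Then $(y_k-w_k,h_k)\to0$ in $\mathcal X$, and \eqref{cg} yields $B_0(N_k+LQv_k)\to0$. Near $\rho$, the operators $LQ$ and $\eta\pt$ have the same principal symbol on $\Sigma$. Therefore $B_0(N_k+\eta\pt v_k)\to0$ in $L^2$, which proves \eqref{out}.

The same proof applies backward in time. If the ray is seen at $t_1\in(0,t_0)$ and has no critical reflection in $[t_1,t_0)$, then
\begin{equation}\label{in}
m=\eta\mu\quad\text{near }\rho .
\end{equation}

\step{3}{The surface wave vanishes}
Keep the assumptions of Step 2, and suppose that $T>\TG$ and (N) holds. Define three open subsets of $(0,T)\times Y$. A point over time $t$ belongs to $U^+$ if its ray is seen during $(t,T)$. It belongs to $U^-$ if its ray is seen during $(0,t)$, and to $U^0$ if it lies over $\gamma$. These sets cover $(0,T)\times Y$, and
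\begin{equation}\label{ends}
U^+\supset\{t<T-\TG\},\qquad U^-\supset\{t>\TG\}.
\end{equation}

The points of $U^+$ near which \eqref{out} fails form a Borel set. By Step 2 they are all returning. By (N) and \eqref{density}, this set is $\mu$-null. The same holds for $U^-$ and \eqref{in}. On $U^0$ we have $m=0$, because $b^{1/2}N_k\to0$. Thus, $\mu$-almost everywhere,
\begin{equation}\label{three}
r=-\eta\ \text{ on }U^+,\qquad r=\eta\ \text{ on }U^-,\qquad r=0\ \text{ on }U^0 .
\end{equation}
In particular we may take $r$ bounded. By \eqref{density}, for $\pi$-almost every $z$ the function $e(\cdot,z)$ is either identically zero or everywhere positive on $(0,T)$.

Suppose that it is positive for a set of $z$ of positive measure. For almost every such $z$, \eqref{three} holds at almost every $t$. The sections of $U^+$, $U^-$ and $U^0$ at $z$ are then pairwise disjoint open sets covering $(0,T)$. The first two are nonempty by \eqref{ends}. This contradicts the connectedness of $(0,T)$. Hence $\mu=0$ there, that is,
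\[
v_k\to0\quad\text{in }H^1_\loc((0,T)\times\Gamma^1).
\]

\step{4}{Proof of (ii)}
Choose $J\Subset(0,T)$ with $|J|>\TG$, and $\chi\in C_c^\infty(0,T)$ equal to $1$ on $J$. Define $w_k$ by \eqref{corr} with $Q=0$. By Step 3 and (D1), $w_k\to0$ in energy and $\pn w_k\to0$ in $L^2$. On $J$, the function $y_k-w_k$ solves the homogeneous Dirichlet problem, and its observation tends to $0$. By (D2), so does its energy. Together with Step 3, this gives $\|y_k\|_1\to0$. By contradiction, for every $T>\TG$,
\begin{equation}\label{relax}
\|y\|_1^2\le C_T\big(\Ob_T(y)+\|y\|_0^2\big).
\end{equation}

We remove the last term as in \cite{BLR}. Since $X_1$ embeds compactly in $X_0$, it suffices to show that $\mathcal N=\{y:\Ob_T(y)=0\}$ is trivial. This space is finite dimensional by \eqref{relax}. If $y\in\mathcal N$, its difference quotients in time are bounded in $X_0$. For small increments they are unobserved on $(0,T')$, where $\TG<T'<T$ is arbitrary. By \eqref{relax} they are bounded in $X_1$. Hence $\pt$ maps $\mathcal N$ into itself.

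If $\mathcal N\neq\{0\}$, it therefore contains $e^{\lambda t}\varphi$ with $\varphi\ne0$ and $A\varphi=-\lambda^2\varphi$. Then $\varphi=0$ on $\omega$, and $\varphi=\pn\varphi=0$ on $\gamma$. At least one of these sets is nonempty. Elliptic unique continuation gives $\varphi=0$, a contradiction.

\step{5}{Proof of (i)}
Fix any ray, and let $u_k$ be given by (D5). Let $y_k$ have the same Cauchy data as $u_k$ in $\Omega$, and zero data on $\Gamma^1$. This sequence is weakly null, and $\|y_k\|_1\ge1$.

By \eqref{density}, $\mu$ has no atoms. The ray meets $\Sigma$ in a discrete set, so $\mu$ and the defect measure of $\pn u_k$ are mutually singular. Hence $\pn u_k\,\overline{\pt v_k}\to0$ in the sense of distributions on $\R\times\Gamma^1$.

The pair $(y_k-u_k,v_k)$ has zero Cauchy data. It solves \eqref{sys} without potentials, with sources $f=-q_\Omega y_k$ and $g=-q_\Gamma v_k-\pn u_k$. Its energy satisfies
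\[
E_k'(t)=-\operatorname{Re}\int_{\Gamma^1}\pn u_k\,\overline{\pt v_k}\,dS+o(1),\qquad E_k(0)=0 .
\]
Thus $E_k'$ is bounded in $L^2_\loc(\R)$ and tends to $0$ in distributions. It follows that $E_k\to0$ locally uniformly. Using (D1), we get for every bounded $J$
\begin{equation}\label{nec}
v_k\to0\ \text{ in }H^1(J\times\Gamma^1),\qquad \Ob_J(y_k-u_k)\to0 .
\end{equation}
If $T<\TG$, choose a ray which is not seen on a neighborhood of $[0,T]$. Then $\Ob_T(y_k)\to0$, so \eqref{obs} fails. \qed

\section{Generic domains}\label{s4}

Fix a smooth domain with boundary $\Gamma_*=\Gamma_*^0\cup\Gamma_*^1$ and outer normal $\nu_*$. For $h$ in a small open neighborhood $\mathcal U$ of $0$ in $C^\infty(\Gamma_*)$, let $\Omega_h$ be the domain bounded by $\{x+h(x)\nu_*(x):x\in\Gamma_*\}$. Its boundary inherits the partition.

\begin{theorem}\label{generic}
Fix $c>1$. For $h$ in a residual subset of $\mathcal U$, the domain $\Omega_h$ satisfies \textup{(F)}, and it satisfies \textup{(N)} for all weights $a,b$. On these domains, for all weights and potentials, \eqref{obs} holds for $T>\TG$ and fails for $T<\TG$.
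\end{theorem}

\begin{remark}
There are also explicit examples. Let $\Gamma=\Gamma^1$ be a real analytic plane curve with positive curvature, other than a circle. Then (N) holds for all but countably many $c$. Indeed, let $\alpha_j(s,\alpha)$ be the angle after $j$ reflections, an analytic function. Failure for uncountably many $c$ would force $\cos^2\alpha_j\equiv\cos^2\alpha$ for some $j\geq 1$. But $\alpha_j=\alpha-\frac{2j}3\varrho'(s)\alpha^2+O(\alpha^3)$, where $\varrho$ is the radius of curvature \cite{La}. So $\varrho$ would be constant.
\end{remark}

\begin{proof}[Proof of Theorem \ref{generic}]
Condition (F) is generic by Thom's transversality theorem. Indeed, the unit tangent bundle of $\Gamma$ has dimension $2n-3$, and each further order of contact imposes one more condition. For (N) we use transversality at several points, in the spirit of \cite{PS}. The difficulty is that every geodesic must be treated.

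\step{1}{Overdetermined systems}
Let $Z$ be a finite dimensional manifold, and let $\Psi(h,z)\in\R^M$ be smooth on an open subset of $\mathcal U\times Z$. Suppose that $M>\dim Z$ and that $d\Psi$ is onto at every zero. Then the set of $h$ for which $\Psi(h,\cdot)$ has a zero is meagre.

To see this, take a zero and a small closed neighborhood $\mathcal V\times K$ of it, with $K$ compact. There is a finite dimensional space $H\subset C^\infty(\Gamma_*)$ such that $d\Psi$ is onto on $H\times TZ$ throughout this neighborhood. In each slice $(h+H)\times Z$, the nearby zeros form a manifold of dimension less than $\dim H$. Its projection to $h+H$ is null. So the closed set of $h\in\mathcal V$ having a zero in $K$ has empty interior. Countably many such neighborhoods cover all the zeros.

\step{2}{Induction on the number of reflections}
Let $\ell$ be a geodesic of $\Gamma^1$. Let $x_0(s)=\ell(s),x_1(s),\dots$ be the successive contacts with $\Gamma$ of the ray attached to $s$. Each is defined as long as the preceding ones are transversal. Let $\xi_j(s)$ be the velocity after $x_j(s)$. Consider the property:
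\begin{itemize}
\item[$(G_j)$] For every $\ell$ and almost every $s$, the contacts $x_1,\dots,x_j$ are transversal, with angles different from $\theta$, and the points $x_0,\dots,x_j$ are distinct. Moreover, each of these functions of $s$ has null level sets.
\end{itemize}
Clearly $(G_0)$ holds. Suppose that $(G_j)$ holds and $(G_{j+1})$ fails. Then, for some $\ell$, one of the following occurs on a bounded set $E$ of positive measure:
\begin{itemize}
\item[(A)] $x_{j+1}(s)$ is a fixed point $p$;
\item[(B)] $x_{j+1}(s)=x_i(s)$ for a fixed $i<j$;
\item[(C)] the angle at $x_{j+1}(s)$ is a fixed $\theta'\in\{0,\theta\}$, and neither (A) nor (B) occurs on any set of positive measure.
\end{itemize}
Put $j'=j$ in cases (A) and (B), and $j'=j+1$ in case (C). Let $m=3n$. By Fubini's theorem, for almost every $(s_1,\dots,s_m)\in E^m$ the points
\begin{equation}\label{points}
x_i(s_l),\qquad 0\le i\le j',\quad 1\le l\le m,
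\end{equation}
are all distinct. Choose such a tuple for which each $(x_0,\dots,x_{j'})(s_l)$ lies in the support of the image of Lebesgue measure on $E$. Preimages of small neighborhoods give sets $E_l\subset E$ of positive measure, such that the points \eqref{points} are distinct whenever $s_l\in E_l$ for all $l$.

With $r_1=0$, the function $(r_2,\dots,r_m)\mapsto|\bigcap_l(E_l-r_l)|$ is continuous and has positive integral. So we can take $s_l=s+r_l\in E_l$ with all $r_l$ rational.

We have thus found a solution of one of countably many systems
\begin{equation}\label{eqs}
\xi_j(s_l)=\frac{p_l-x_j(s_l)}{|p_l-x_j(s_l)|},\qquad l=1,\dots,m,
\end{equation}
written in charts of the sphere. The unknowns include the unit vector $\ell'(s)$, which has $2n-3$ parameters and determines $\ell$. In case (A), $p_l=p\in\R^n$ is one further unknown. In case (B), $p_l=x_i(s_l)$. In case (C), the $p_l\in\Gamma$ are further unknowns, and we add the $m$ equations
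\begin{equation}\label{eqs2}
\xi_j(s_l)\cdot\nu(p_l)=\sin\theta' .
\end{equation}
In each case there are more equations than unknowns. We restrict to the open set where the first $j$ reflections are transversal and the points \eqref{points} are distinct, with $p_l$ in place of $x_{j+1}(s_l)$ in case (C). The systems are smooth there.

\step{3}{Surjectivity}
Let $x^*$ be one of the points \eqref{points}, and let $\zeta\in T_{x^*}\Gamma$. Vary $\Gamma$ with normal velocity
\[
k_\varepsilon(x)=-\chi\big((x-x^*)/\varepsilon\big)\,\zeta\cdot(x-x^*),
\]
where $\chi$ is a cutoff equal to $1$ near $0$. Carry the unknowns along with the surface. This variation fixes $x^*$, changes $\nu(x^*)$ at the rate $\zeta$, and vanishes near the other points.

The first variation of the induced metric is a constant multiple of $k_\varepsilon$ times the second fundamental form. It is bounded in $C^1$ and supported in a ball of radius $O(\varepsilon)$. The linearized geodesic equation therefore has a bounded forcing, acting during a time $O(\varepsilon)$. So the intrinsic variation of $(\ell,\ell')$ is $O(\varepsilon)$. As $\varepsilon\to0$, only the tilt of the tangent plane at $x^*$ remains.

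Take $x^*=x_j(s_l)$. In the limit, among the equations \eqref{eqs} only the $l$-th is affected, through the variation
\[
\dot\xi_j=
\begin{cases}
-2(\xi_{j-1}\cdot\zeta)\nu-2(\xi_{j-1}\cdot\nu)\zeta,& j\ge1,\\
-\cos\theta\,(\ell'\cdot\zeta)\nu-\eta\zeta,& j=0 .
\end{cases}
\]
Both expressions are injective in $\zeta$, so they fill the tangent space of the sphere. In case (C), take also $x^*=p_l$. In the limit this affects only the $l$-th equation \eqref{eqs2}, at the rate $\xi_j\cdot\zeta$. This rate can be made nonzero, because $\theta'<\pi/2$. The limiting matrix is block triangular and onto. Hence the differential is onto.

By Step 1, none of these systems has a solution when $h$ lies outside a meagre set. For such $h$, every $(G_j)$ holds. Under (F), the reflections $x_j$ exhaust the forward ray. So, for almost every $s$, this ray has no further critical reflection. Reversing $\ell$ gives the same for negative times. This proves (N), and Theorem \ref{main} gives the last assertion.
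\end{proof}

\section{A counterexample}\label{s5}

\begin{theorem}\label{counter}
For every $c>1$ there are a smooth domain $\Omega\subset\R^2$ and a weight $a$, with $b=0$, such that \textup{(F)} holds and $\TG<\infty$, but \eqref{obs} fails for every $T>0$. The domain is a disc with eight holes, and $\Gamma^1$ is the outer circle.
\end{theorem}

\begin{proof}
Put $\kappa=\eta/(2c)$. We shall see that a surface wave with envelope $w(s)$ is compatible with outgoing and incoming critical beams of amplitudes
\begin{equation}\label{alpha}
\alpha_+=\tfrac12(w-w'/\kappa),\qquad \alpha_-=\tfrac12(w+w'/\kappa).
\end{equation}
Where $w'=\kappa w\neq0$, a beam arrives and nothing leaves. We use mirrors to turn the outgoing beams into the incoming ones, in such a way that every ray eventually arrives at such a point.

\step{1}{The amplitudes}
Let $\varphi\in C_c^\infty(\R)$ be positive on $(0,1)$ and zero elsewhere, with $\varphi(1-\sigma)=\varphi(\sigma)$. For $s_0\geq1$ and $0<\varepsilon<1/2$, set
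\[
A_1=[-s_0-1,-s_0],\quad G=(-s_0,-\varepsilon),\quad I=[-\varepsilon,\varepsilon],\quad A_2=[-\varepsilon,s_0+1],\quad B_j=-A_j .
\]
For $s\le-\varepsilon$, put $\alpha_+(s)=-\varphi(s+s_0+1)$. Solve $w'=\kappa(w-2\alpha_+)$ with $w=0$ to the left of $A_1$, and put $\alpha_-=w-\alpha_+$. Then $w$ and $\alpha_-$ are positive on $(-s_0-1,-\varepsilon]$.

Continue this solution a little beyond $-\varepsilon$ by prescribing
\begin{equation}\label{match}
\alpha_+(-\varepsilon+\sigma)=\alpha_-(-s_0-1+\sigma)\qquad\text{for small }\sigma\ge0 .
\end{equation}
Extend the ratio $r=\alpha_+/w$ smoothly to $I$, with $0<r<1$ in the interior and $r(s)+r(-s)=1$. On $I$, solve $w'=\kappa(1-2r)w$. The solution is even there, and we extend it evenly to $\R$.

We obtain $w\in C_c^\infty(\R)$ for which the functions \eqref{alpha} satisfy $\alpha_-(s)=\alpha_+(-s)$. The support of $\alpha_+$ is $A_1\cup A_2$, and $\alpha_+>0$ inside $A_2$. Define increasing bijections $\beta:A_j\to B_j$ by
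\[
\beta(s)=s+2s_0+1\ \text{ on }A_1,\qquad
\int_{-\varepsilon}^s\alpha_+^2=\int_{-s_0-1}^{\beta(s)}\alpha_-^2\ \text{ on }A_2 .
\]
By \eqref{match} and evenness, $\beta$ is a translation near each endpoint. So it is smooth on the closed intervals, $\beta'>0$, and
\begin{equation}\label{flux}
\alpha_-(\beta(s))\sqrt{\beta'(s)}=\alpha_+(s).
\end{equation}

We now choose $s_0$ and $\varepsilon$ so that \emph{every orbit of $\beta$ reaches $G$}, where $\beta$ is undefined. Let $M_0,M_1,M_2$ be the integrals of $\alpha_-^2$ over $A_1,G,I$. They are also the integrals of $\alpha_+^2$ over $B_1,-G,I$. The number $M_0$ is independent of $s_0$ and $\varepsilon$. Since $w$ grows exponentially on $G$, we can fix $s_0$ so that $M_1>M_0$ for all $\varepsilon$. Also $M_2\to0$ as $\varepsilon\to0$.

The points of $B_2$ whose mass $\int_{-s_0-1}^s\alpha_-^2$ lies in $(M_0,M_0+M_1)$ are exactly those of $G$. The points of $\beta(B_1)$ have mass at least $M_1+M_2>M_0$, so $\beta(B_1)\subset G\cup I$. As $\varepsilon\to0$, $\beta(I)$ is an initial piece of $A_1$ of length $o(1)$. Then $\beta^2(I)$ is an initial piece of $B_1$ of the same length. Hence the points of $\beta^3(I)$ have mass $M_1+o(1)$, and $\beta^3(I)\subset G$ for small $\varepsilon$. Finally, $\beta(A_1)=B_1$, and the range of $\beta$ is $A_1\cup G\cup I\cup B_1$. This proves the claim.

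\step{2}{The mirrors}
Let $R$ be large, and let $D$ be the disc of radius $R^2$ centered at $(0,R^2)$. Parametrize $\partial D$ by arclength, with $x(0)=0$ and $x'(0)=(1,0)$. Put
\[
\xi_\pm(s)=\cos\theta\,x'(s)\mp\eta\,\nu(x(s)).
\]
For bounded $s$ and $|t|=O(R)$, the formula $\Phi_\pm(x(s)+t\xi_\pm(s))=s/c+t$ defines smooth functions with $\nabla\Phi_\pm=\xi_\pm$.

Let $\Pi$ be the pentagon with successive vertices
\[
0,\quad P_1=(\cos\theta,\eta),\quad P_2=(\cos\theta,1+\eta),\quad P_3=(-\cos\theta,1+\eta),\quad P_4=(-\cos\theta,\eta),
\]
and let $F=(0,1+\eta)$. Fix an integer $m\equiv1\pmod4$ with $m\eta>2$. Set $R_1=R$ and $R_2=mR$. The beam leaving $x(A_j)$ will follow $R_j\Pi$ and focus at $R_jF$.

Fix $M$ with $M\cos\theta>2\max(1,\sup\beta')$. Let $\xi(s)$ be the vector $(-1,0)$ rotated counterclockwise by the angle $Ms/R_j$. Following the classical design of dual reflectors \cite{Gl}, we seek curves
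\[
p_1(s)=x(s)+t_1(s)\xi_+(s),\qquad p_2(s)=R_jF-t_2(s)\xi(s)
\]
such that, with $e=(p_2-p_1)/|p_2-p_1|$,
\begin{equation}\label{mirror}
s/c+t_1+|p_2-p_1|+t_2=R_j(2+\cos\theta),\qquad p_1'\cdot(\xi_+-e)=0 .
\end{equation}
Near $t_1=R_j$, $t_2=R_j\cos\theta$, the first equation determines $t_2$, because $1-e\cdot\xi$ is close to $1$. The second is then an ordinary differential equation for $t_1$. Its right side is bounded, because the coefficient $1-\xi_+\cdot e$ of $t_1'$ is close to $1-\eta>0$. Start from $t_1=R_j$. For large $R$ we get a solution on a neighborhood of $A_j$, with $p_i=R_jP_i+O(1)$. Differentiating the first equation gives $p_2'\cdot(e-\xi)=0$. So the reflection law holds on both curves.

In the same way we construct
\[
p_4=x(\beta(s))-t_4\,\xi_-(\beta(s)),\qquad p_3=R_jF+t_3\,\xi(s),
\]
with $-\beta(s)/c$ in place of $s/c$ in \eqref{mirror}. The four mirrors send the ray leaving $x(s)$, $s\in A_j$, through $R_jF$ onto the ray arriving critically at $x(\beta(s))$. The phase which starts as $\Phi_+$ ends as
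\[
\Phi_-+L_j,\qquad L_j=2R_j(2+\cos\theta).
\]

Define the signed width of a beam as the component, along the left normal of the ray, of the $s$-derivative of a point on the ray. It is affine along each side and changes sign at each reflection. Up to $o(1)$, its values at the two ends of the five sides are
\[
(-\eta,-\eta),\quad(\eta,M\cos\theta),\quad(-M\cos\theta,M\cos\theta),\quad(-M\cos\theta,-\eta\beta'),\quad(\eta\beta',\eta\beta').
\]
So the focus is the only caustic. The curvature of the wave fronts is $O(R^{-2})$ on the first and last sides. At the ends of the other sides it is of exact order $1/R$. The beam diverges on the second side and after the focus, and converges before the focus and on the fourth side. Each reflection thus changes the curvature of the fronts, so the mirrors have nowhere vanishing curvature.

Let $K$ be the union of the two closed beams. The pentagons $\Pi$ and $m\Pi$ meet only along the two sides through $0$. There the beams are separated, because $A_1\cap A_2=B_1\cap B_2=\varnothing$. So neither beam meets a mirror of the other. Behind each mirror place a thin smooth hole, whose boundary contains the mirror and meets $K$ only there. We choose these boundaries so that their curvature has only simple zeros. Let $\Omega$ be $D$ minus the eight closed holes, and let $\Gamma^1=\partial D$. Then (F) holds. Choose $a$ with $\omega=\overline\Omega\setminus K$.

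\step{3}{The GCC holds}
By compactness, it suffices to show that no ray stays in $K$ for all time. Suppose that one does. Count the arc $x([-s_0-1,s_0+1])$ as a ninth mirror. The ray touches $\Gamma$ only on the mirrors. These have bounded length, and their tangent directions are constant up to $O(1/R)$.

A chord or gliding arc with both ends on one mirror is nearly tangent to it. A ray made only of such pieces has nearly constant velocity and cannot stay near that mirror. So our ray contains a chord joining two different mirrors.

The set $K/R$ lies within $O(1/R)$ of $\Pi\cup m\Pi$. For large $R$, any such chord therefore runs along a side of one pentagon, or joins $RP_i$ to $mRP_i$ with $i\in\{1,4\}$. The last case is impossible, as the chord would meet the inner mirror from behind. A ray arriving along a side is reflected transversally along the next side. So the ray circulates forever, following one of the two pentagons in each turn. Reversing time if necessary, we may assume that it travels in the same sense as the beams.

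Near $R_jF$, the set $K$ is a thin double cone with vertex $R_jF$. The chord from the second mirror to the third must therefore pass through $R_jF$, so it belongs to the beam. By the reflection law, the whole turn is a ray of the beam, from some $x(s)$ to $x(\beta(s))$. Hence $\beta$ has an infinite orbit, contrary to Step 1.

\step{4}{Quasimodes}
Let $\lambda\to\infty$ with $e^{i\lambda L_1}=i$. Since $L_2=mL_1$, also $e^{i\lambda L_2}=i$. On each side of each beam take the geometrical optics solution $\alpha e^{i\lambda\Phi}$. Here $\Phi$ is the phase of Step 2, and $\alpha$ times the square root of the absolute width is constant along rays. Start with $\alpha=\alpha_+$ on $x(A_j)$, and change the sign of $\alpha$ at each mirror. The amplitudes are smooth and supported in $K$. Away from the foci, the sum satisfies the Helmholtz equation up to $O(1)$. It vanishes on $\Gamma^0$.

Near $R_jF$, use instead an exact Helmholtz solution
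\[
\lambda^{1/2}e^{i\lambda L_j/2}\int_{\mathbb S^1}h(\zeta)\,e^{i\lambda(x-R_jF)\cdot\zeta}\,d\zeta .
\]
By stationary phase, a smooth $h$ can be chosen so that this matches the converging beam on compact annuli about the focus. It then matches the diverging beam multiplied by $-i$, and we carry this factor along the rest of the beam. The errors are $O(\lambda^{-1})$, with gradients $O(1)$, so gluing with a fixed cutoff produces an error $O(1)$. The squared $L^2$ norm of this solution on a disc of radius $\varrho$ is $O(\varrho)$, uniformly in $\lambda$.

We obtain $U_\lambda\in C^\infty(\overline\Omega)$, vanishing on $\Gamma^0$, such that
\[
\|U_\lambda\|_{L^2(\Omega)}\asymp1,\qquad \|U_\lambda\|_{L^2(\omega)}\to0,\qquad \|(\Delta+\lambda^2)U_\lambda\|_{L^2(\Omega)}=O(1).
\]
By \eqref{flux} and the identity $(-1)^4(-i)e^{i\lambda L_j}=1$, the incoming wave on $\Gamma^1$ is exactly $\alpha_-e^{i\lambda s/c}$. Thus, on $\Gamma^1$,
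\[
U_\lambda=w\,e^{i\lambda s/c},\qquad \pn U_\lambda=i\lambda\eta(\alpha_--\alpha_+)e^{i\lambda s/c}+O(1).
\]
By \eqref{alpha} and the choice of $\kappa$,
\[
(-\lambda^2-c^2\partial_s^2)U_\lambda+\pn U_\lambda
=i\lambda\big(-2cw'+\eta w'/\kappa\big)e^{i\lambda s/c}+O(1)=O(1).
\]
So $(A-\lambda^2)U_\lambda=O(1)$ in $\mathcal H$. By Duhamel's formula, the solution with data $(U_\lambda/\lambda,-iU_\lambda)$ differs from $e^{-i\lambda t}U_\lambda/\lambda$ by $O(1/\lambda)$ in $X_1$ on bounded time intervals. Its norm stays bounded below, and its observation tends to $0$.
\end{proof}

\section{Lipschitz stability for the inverse source problem}\label{s6}

Consider \eqref{sys} with zero Cauchy data and sources $(f,g)=\sigma(t)\mathbf F(x)$. The factor $\sigma\in H^1(0,T)$ is known, $\sigma(0)\ne0$, and $\mathbf F\in\mathcal H$ is unknown.

\begin{theorem}\label{inverse}
Assume \textup{(F)} and \textup{(N)}. If $T>\TG/2$, then
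\[
C^{-1}\|\mathbf F\|_{\mathcal H}^2\le\Ob_T(\pt y)\le C\|\mathbf F\|_{\mathcal H}^2\qquad\text{for all }\mathbf F\in\mathcal H .
\]
If $T<\TG/2$, the first inequality fails.
\end{theorem}

\begin{proof}
We use Yamamoto's reduction \cite{Ya}. Let $z$ be the solution with data $(0,\mathbf F)$. It is odd in $t$. Duhamel's formula gives
\[
\pt y=\mathcal Kz,\qquad \mathcal Kz(t)=\sigma(0)z(t)+\int_0^t\sigma'(t-s)z(s)\,ds .
\]
Since $z(0)=0$, we also have $\pt^2y=\mathcal K\pt z$. The Volterra operator $\mathcal K$ is an isomorphism of $L^2(0,T;H)$ for every Hilbert space $H$, and it commutes with the spatial traces. Hence
\[
\Ob_T(\pt y)\asymp\Ob_T(z)=\tfrac12\Ob_{(-T,T)}(z).
\]
If $2T>\TG$, apply (D1) and Theorem \ref{main}. If $2T<\TG$, Step 5 of Section \ref{s3} gives solutions with $\Ob_{(-T,T)}(y_k)\to0$ and $\|\pt y_k(0)\|_{\mathcal H}=1$. Their odd parts violate the first inequality.
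\end{proof}

\section{Boundary controllability}\label{s7}

Let $a=0$ and $\gamma\subset\Gamma^1$. We control \eqref{sys} through the force $g$, with $f=0$. For $\Gamma^1=\Gamma$ and an open set $\gamma$ containing $\{(x-x_0)\cdot\nu\ge0\}$, this is Open problem 6.2 of \cite{CEMZ}. Such a set satisfies the GCC. For $\delta>d$ and time independent potentials, the next result solves that problem on generic domains.

\begin{theorem}\label{control}
Assume \textup{(F)}.
\begin{itemize}
\item[(i)] If \textup{(N)} holds and $T>\TG$, every initial state in $X_2=D(A)\times\mathcal E$ can be driven to rest in time $T$ by some $g\in L^2((0,T)\times\Gamma^1)$ vanishing outside $\gamma$.
\item[(ii)] For every $T$, some states in $X_1$ cannot be driven to rest by any $g\in L^2((0,T)\times\Gamma^1)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $\Ob'_T(y)=\int_0^T\!\int_{\Gamma^1}b\,|(k_0-\pt^2)y_\Gamma|^2\,dS\,dt\in[0,\infty]$. We claim that
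\begin{equation}\label{obs2}
\|y\|_1^2\le C\,\Ob_T'(y).
\end{equation}
Let $y_k$ be weakly null, with $\Ob'_T(y_k)\to0$. Then $\pt^2v_k\to0$ in $L^2_\loc((0,T)\times\gamma)$. On this set, \eqref{surf} gives $N_k=c^2\Delta_\Gamma v_k+o(1)$, so $\pt^2N_k\to0$ in $H^{-2}_\loc$. The defect measure of $N_k$ is therefore carried there by $\{\tau=0\}$.

On the other hand, this measure vanishes where $|\xi|>|\tau|$. This follows from (D4), after removing the source $q_\Omega y_k$ by (D1), because $v_k\to0$ in $H^1$ microlocally outside $\Sigma$. Hence $N_k\to0$ in $L^2_\loc((0,T)\times\gamma)$. As $N_k$ is bounded in $L^2$, we get $\Ob_J(y_k)\to0$ for every $J\Subset(0,T)$. Theorem \ref{main} gives $\|y_k\|_1\to0$.

This proves \eqref{relax} with $\Ob_T'$ in place of $\Ob_T$. The argument following \eqref{relax} reduces \eqref{obs2} to the case $y=e^{\lambda t}\varphi$, $\Ob'_T(y)=0$. Here $k_0-\lambda^2\ge1$, so $\varphi=0$ on $\gamma$. The boundary equation then gives $\pn\varphi=0$ on $\gamma$, and so $\varphi=0$.

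For a solution $z$, apply \eqref{obs2} to $y=(A+k_0)^{-1}z$. Since $(k_0-\pt^2)y=z$, we find
\[
\|z\|_{-1}^2\le C\int_0^T\!\int_{\Gamma^1}b\,|z_\Gamma|^2\,dS\,dt .
\]
The spaces $X_{-1}$ and $X_2$ are dual for the pairing $\langle y_1,z_0\rangle-\langle y_0,z_1\rangle$. The usual duality argument provides a control $g=b^{1/2}h$ with $h\in L^2$.

(ii) Controllability of all of $X_1$ would imply $\|z\|_0\le C\|z_\Gamma\|_{L^2((0,T)\times\Gamma^1)}$. Take $z=\pt y_k$, with $y_k$ as in Step 5 of Section \ref{s3}. The left side is bounded below, and the right side tends to $0$ by \eqref{nec}.
\end{proof}

\section{Open problems}\label{s8}

\subsection*{Open problem 8.1}
Condition (N) is only a sufficient condition, and we have no characterization of observability on resonant domains. The simplest case is a ball, where every critical ray returns at the critical angle. Does the GCC suffice there for interior observation? The mirrors of Section \ref{s5} are built from flat functions. Is there a counterexample for interior observation with real analytic boundary?

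\subsection*{Open problem 8.2}
Theorem \ref{inverse} covers separated sources only, and our potentials do not depend on time. In its more special geometry, \cite{CEMZ} allows general sources with $|\pt f|\le C_0|f(\cdot,0)|$ and $|\pt g|\le C_0|g(\cdot,0)|$. Extending this to general domains seems to require a unique continuation theorem that the GCC does not provide.

\begin{thebibliography}{99}
\bibitem{BLR} C. Bardos, G. Lebeau, J. Rauch, Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary, \emph{SIAM J. Control Optim.} 30 (1992), 1024--1065.
\bibitem{BDEM} L. Baudouin, J. Dard\'e, S. Ervedoza, A. Mercado, A unified strategy for observability of waves in an annulus with various boundary conditions, \emph{Math. Rep.} 24 (2022); hal-03401646.
\bibitem{BT} H. L. Bertoni, T. Tamir, Unified theory of Rayleigh-angle phenomena for acoustic beams at liquid-solid interfaces, \emph{Appl. Phys.} 2 (1973), 157--172.
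\bibitem{Bu} R. Buffe, Stabilization of the wave equation with Ventcel boundary condition, \emph{J. Math. Pures Appl.} 108 (2017), 207--259.
\bibitem{BDL} N. Burq, B. Dehman, J. Le Rousseau, Measure and continuous vector field at a boundary I: propagation equations and wave observability, arXiv:2407.02255.
\bibitem{BG} N. Burq, P. G\'erard, Condition n\'ecessaire et suffisante pour la contr\^olabilit\'e exacte des ondes, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 325 (1997), 749--752.
\bibitem{BL} N. Burq, G. Lebeau, Mesures de d\'efaut de compacit\'e, application au syst\`eme de Lam\'e, \emph{Ann. Sci. \'Ecole Norm. Sup.} 34 (2001), 817--870.
\bibitem{CEMZ} S.-E. Chorfi, G. El Guermai, L. Maniar, W. Zouhair, Lipschitz stability for an inverse source problem of the wave equation with kinetic boundary conditions, arXiv preprint (2024).
\bibitem{Ga} L. Gagnon, Sufficient conditions for the controllability of wave equations with a transmission condition at the interface, \emph{ESAIM Control Optim. Calc. Var.} 29 (2023), no.~51.
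\bibitem{GT} C. G. Gal, L. Tebou, Carleman inequalities for wave equations with oscillatory boundary conditions and application, \emph{SIAM J. Control Optim.} 55 (2017), 324--364.
\bibitem{Gl} V. Galindo, Design of dual-reflector antennas with arbitrary phase and amplitude distributions, \emph{IEEE Trans. Antennas Propag.} 12 (1964), 403--408.
\bibitem{Ge} P. G\'erard, Microlocal defect measures, \emph{Comm. Partial Differential Equations} 16 (1991), 1761--1794.
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.
\bibitem{LLT} I. Lasiecka, J.-L. Lions, R. Triggiani, Non homogeneous boundary value problems for second order hyperbolic operators, \emph{J. Math. Pures Appl.} 65 (1986), 149--192.
\bibitem{La} V. F. Lazutkin, The existence of caustics for a billiard problem in a convex domain, \emph{Math. USSR Izv.} 7 (1973), 185--214.
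\bibitem{MS} R. B. Melrose, J. Sj\"ostrand, Singularities of boundary value problems I, II, \emph{Comm. Pure Appl. Math.} 31 (1978), 593--617; 35 (1982), 129--168.
\bibitem{PV} H. Parada, N. Vanspranghe, Optimal stabilization rate for the wave equation with hyperbolic boundary condition, arXiv:2512.19167.
\bibitem{PS} V. Petkov, L. Stoyanov, \emph{Geometry of the Generalized Geodesic Flow and Inverse Spectral Problems}, 2nd ed., Wiley, 2017.
\bibitem{Ya} M. Yamamoto, Stability, reconstruction formula and regularization for an inverse source hyperbolic problem by a control method, \emph{Inverse Problems} 11 (1995), 481--496.
\end{thebibliography}

\end{document}
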